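# One Noise Primitive Is Enough: Completeness of Dependent Effect Systems for Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Graded monads* certify differential privacy by charging each call to a noise primitive and adding up the charges. Mechanisms that are private for other reasons, such as the exponential mechanism, are usually trusted as further primitives. We show that Gaussian noise alone expresses all of pure differential privacy. For every $\varepsilon$-private mechanism there is a program that reads the data only through noisy Lipschitz queries and has *exactly* the same output distribution. Its total charge is $O(\varepsilon^2)$ in expectation, with an absolute constant and an exponential tail. We also determine the price of grades that bound every run, as those of current dependent effect systems do. With $m$ outputs and error $\beta$, the optimal grade is $\Theta(\varepsilon^2\min\{\log(1/\beta),\log m\})$, even if grades may depend on both datasets being compared. With Laplace noise, the optimal expected charge is $\Theta(\varepsilon\log\log m)$. As an instance, we obtain optimal private selection from Gaussian queries, closing the gap left in a question of Steinke.

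## 1 Introduction

Effect systems based on graded monads [15] attach a quantity to each primitive operation and accumulate these quantities along a program. Kura, Gaboardi, Sekiyama and Unno [16] recently gave a general account of systems in which the quantities depend on program values. They leave two directions open. One is differential privacy. The other is a better rule for `let`, since in their rule the grade of a continuation cannot depend on the result it receives.

The graded approach to privacy is well established [2,12,19,21,22]. A program reads the data by adding noise to queries of bounded sensitivity, and a composition theorem turns the sum of the charges into a guarantee. This discipline appears to miss some of the most useful mechanisms. The exponential mechanism and the sparse vector technique are private for reasons that are not a sum of charges, so they are added to the trusted core or verified in a richer logic.

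This raises a completeness question. *Which private mechanisms can be written with noise addition and sequencing alone, and at what grade?* The question is nontrivial even for the single task of selecting a nearly best one of $m$ candidates. Steinke [25] asked whether Gaussian queries can match the error $O(\log m)$ of the exponential mechanism, and obtained $O(\log^{3/2}m)$. The best bound we know of is $\log m\,(\log\log m)^{O(1)}$, due to Leeman and Manurangsi [17].

We answer the completeness question for all of pure differential privacy. The answer also shows what the restriction on `let` costs. Our contributions are the following.

- We prove that every $\varepsilon$-private mechanism is simulated exactly by a program whose only access to the data is scalar Gaussian noise addition. Its expected cost is $O(\varepsilon^2)$, whatever the dataset space and the number of outputs (Theorem 1).
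- We give a truncated version that is well typed in the system of [16], with grade $O(\varepsilon^2\log(1/\beta))$ and error $\beta$.
- We prove matching lower bounds for ordinary datasets under the Hamming distance (Theorem 2). Exact simulation at grade $O(\varepsilon^2)$ is impossible if the grade bounds every run, and possible if it averages over results. For Laplace noise, a factor $\log\log m$ is necessary and sufficient.
- We derive optimal bounds for private selection, and a translation that removes pure private primitives from higher-order programs (Section 6).

Completeness here is extensional: we build a program with the same output distribution as a given mechanism. The construction uses the privacy of that mechanism to discharge its sensitivity conditions, so it does not discover privacy proofs. The constants are large and have not been optimized.

*Related work.* McSherry and Talwar [20] observed that every pure mechanism is an instance of the exponential mechanism, which is therefore a universal primitive. Our result shows that plain noise addition can take its place. Kairouz, Oh and Viswanath [13] simulate any private mechanism by randomized response, but with a simulator that depends on a fixed pair of datasets. Kasiviswanathan et al. [14] simulate *locally* private algorithms by statistical queries. Completeness of relational program logics [1] concerns proofs about a given program and is a separate question. Adaptively chosen charges are justified by privacy filters [11,24]; see [23] for their limits.

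Several ingredients have precedents. Searching a binary tree of candidates is the method of [25], and opening a gap by thinning the candidates at random is an idea of [17]. Liu, Chen, Özgür and Li [18] compress private mechanisms by choosing among public random candidates, and they too use the fact that a noisy choice can leave the output distribution intact. Error-correcting codes are used to identify an item privately in [3]. Priors with random column biases are used for selection lower bounds in [26].

## 2 Informal Overview

### 2.1 Grading Privacy

A program cannot see the dataset $x$. It can submit a function $f$ with Lipschitz constant at most $\eta$ and receive $f(x)$ plus standard noise. The call is charged $\eta^2/2$ for Gaussian noise and $\eta$ for Laplace noise. The charge depends on an argument, so it is a dependent effect.

### 2.2 Motivation: The Cost of Sampling Bit by Bit

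Suppose an $\varepsilon$-private mechanism has $m$ outputs. Its output can be sampled one bit at a time, because the log-odds of each bit is $2\varepsilon$-Lipschitz in $x$. This costs about $\varepsilon^2\log m$, whereas the mechanism as a trusted primitive would be charged $\varepsilon^2/2$. The loss is unbounded.

### 2.3 Our Idea: Later Bits Are Cheaper

We draw many public candidates as in rejection sampling, and give each a score that is $\varepsilon$-Lipschitz in $x$. Two properties of these scores drive the construction.

First, the scores have exponential tails. Once $j$ bits of the address of the best candidate are known, only a fraction $2^{-j}$ of its competitors remain, and it leads them by a margin proportional to $j$. The next bit can then be read with sensitivity about $\varepsilon/j$. The Gaussian charges sum to $\sum_j\varepsilon^2/j^2=O(\varepsilon^2)$. The Laplace charges sum to $\sum_{j\le\log m}\varepsilon/j\approx\varepsilon\log\log m$.

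Second, the joint law of the scores is the same for every dataset, and a candidate with positive score is an exact sample of the mechanism. Hence the search, mistakes included, returns a *known* mixture of the mechanism and a fixed distribution. One more query filters out the second component. We repeat until the filter accepts.

### 2.4 From Sure Grades to Averaged Grades

The repetition has no finite worst-case cost. To grade it, one must weigh the cost of another round by the probability of needing it, which the `let` rule of [16] does not do. Our lower bound shows that a cleverer program cannot avoid this. Figure 1 summarizes the results.

| Noise | Error | Kind of bound | Cost |
|---|---|---|---|
| Gaussian | $0$ | expected or averaged | $O(\varepsilon^2)$ |
| Gaussian | $\beta\le1/8$ | sure or relational | $\Theta(\varepsilon^2\min\{\log(1/\beta),\log m\})$ |
| Gaussian | $0$ | sure or relational | $\Theta(\varepsilon^2\log m)$ |
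| Laplace | $0$ or $1/4$ | expected | $\Theta(\varepsilon\log\log m)$ |

**Fig. 1.** Worst-case cost of simulating an $\varepsilon$-private mechanism with $m$ outputs, for large $m$.

## 3 A Dependent Effect System for Privacy

### 3.1 Mechanisms

Fix a finite metric space $(X,d)$ of datasets. The main example is $X=U^n$ with the Hamming distance. Logarithms are natural unless a base is shown.

A *mechanism* $M$ assigns to each $x\in X$ a probability measure $M_x$ on a standard Borel space $Y$. It is *$\varepsilon$-private* if $M_x(B)\le e^{\varepsilon d(x,x')}M_{x'}(B)$ for all $x,x'$ and all measurable $B$. For the Hamming distance, this is $\varepsilon$-differential privacy [8].

**Definition 1 (width).** An $\varepsilon$-private mechanism has *width* $m\ge2$ if there are a probability measure $\nu$ on $Y$ and $\nu$-densities $p_x:Y\to(0,m]$ of the measures $M_x$ such that $x\mapsto\log p_x(y)$ is $\varepsilon$-Lipschitz for every $y$.

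A mechanism with $m$ possible outputs has width $m$, with $\nu$ uniform. Every $\varepsilon$-private mechanism has some finite width. Indeed, take $\nu=M_{x_0}$, and set all densities to $1$ on the null set where one of the finitely many Lipschitz inequalities fails.

**Example 1 (selection).** Let $u_1,\dots,u_m:X\to\mathbb R$ be $1$-Lipschitz. The *selection error* of $i$ is $\max_j u_j(x)-u_i(x)$. The exponential mechanism $M^\varepsilon$ returns $i$ with probability proportional to $e^{\varepsilon u_i(x)/2}$, and it is $\varepsilon$-private [20]. Its expected selection error is at most $2\log m/\varepsilon$. The error exceeds $a$ with probability at most $me^{-\varepsilon a/2}$.

### 3.2 Generic Effects and Typing Rules

We use the higher-order language and the refinement type system of [16], graded by $([0,\infty],0,+,\le)$. A base type `query` contains the functions $X\to\mathbb R^r$ for $r\ge1$. Effect-free operations are measurable. They may build and transform queries, but they have no access to the actual dataset. The generic effects are

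$$
\begin{aligned}
\mathtt{Unif}&:\ \mathtt{unit}\xrightarrow{\ 0\ }\mathtt{real},\\
\mathtt{Gauss}&:\ (\eta:\mathtt{real})\times\{f:\mathtt{query}\mid \mathrm{Lip}_2(f)\le\eta\}\xr\!\!\!\xrightarrow{\ \eta^2/2\ }\mathtt{list},\\
\mathtt{Lap}&:\ (\eta:\mathtt{real})\times\{f:\mathtt{query}\mid \mathrm{Lip}_1(f)\le\eta\}\xrightarrow{\ \eta\ }\mathtt{list}.
\end{aligned}
$$

Here $\mathrm{Lip}_k$ is the Lipschitz constant into $\ell_k$. The effect `Unif` samples uniformly from $(0,1)$. The other two return $f(x)+Z$, where $x$ is the actual dataset and $Z$ has independent standard Gaussian or standard Laplace coordinates. A *Gaussian program* does not use `Lap`, and a *Laplace program* does not use `Gauss`. Our upper bounds use only $r=1$. Our lower bounds allow every $r$.

A `return` has grade $0$, grades may be weakened, and sequencing is typed as follows.

$$
\frac{\Gamma\vdash P:T_{g_1}A\qquad \Gamma,a:A\vdash P':T_{g_2}B\qquad a\text{ not free in }g_2,B}{\Gamma\vdash \mathtt{let}\ a=P\ \mathtt{in}\ P':T_{g_1+g_2}B}
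$$

### 3.3 Costs

A closed program makes a sequence of calls. Its next action is a measurable function of the answers so far. We write $\mathbb P_x$ for the law of the sequence of answers on dataset $x$. The *cost* of a run is the sum of the grades of its calls. A program *simulates $M$ with error $\beta$* if, for every $x$, the law of its result is within total variation distance $\beta$ of $M_x$. Divergence counts as an extra result.

**Definition 2 (cost bounds).** A program has

- *sure cost* at most $g$ if its cost is at most $g$ almost surely, for every $x$;
- *expected cost* at most $g$ if $\mathbb E_x[\mathrm{cost}]\le g$ for every $x$;
- *$\kappa$-averaged cost* at most $g$, where $\kappa>0$, if $\mathbb E_x[e^{\kappa\,\mathrm{cost}}]\le e^{\kappa g}$ for every $x$.

A Gaussian program with successive queries $f_t$ has *relational cost* at most $g$ if, for all $x,x'$, we have $\frac12\sum_t\|f_t(x)-f_t(x')\|_2^2\le g\,d(x,x')^2$ almost surely under $\mathbb P_x$.

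The type $T_gA$ asserts sure cost at most $g$, as in the cost analysis of [16]. Sure cost $g$ implies $g$-zero-concentrated privacy for Gaussian programs [7,11], and $g$-privacy for Laplace programs [24].

Relational cost models a more liberal system, in which the charge for a call may depend on both datasets and on the entire history. It never exceeds sure cost. Averaged cost also certifies privacy, in the truncated concentrated sense of [6].

**Proposition 1.** Suppose a Gaussian program has $\kappa$-averaged cost at most $g$. If $d(x,x')\le1$ and $1<\alpha\le\sqrt\kappa/2$, then the Rényi divergence of order $\alpha$ between its results on $x$ and on $x'$ is at most $2\alpha g$.

The proof is in Appendix C.

## 4 Completeness

Fix an $\varepsilon$-private mechanism $M$ of width $m$, with $\nu$ and $p_x$ as in Definition 1.

### 4.1 Coins

Let $\sigma(t)=1/(1+e^{-t})$. All access to the data will go through the following operation.

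**Lemma 1.** For an $\eta$-Lipschitz function $t:X\to\mathbb R$, a single call implements an operation $\mathtt{coin}(\eta,t)$ that returns $1$ with probability exactly $\sigma(t(x))$, and $0$ otherwise. Its grade is $\eta^2$ with `Gauss` and $\eta$ with `Lap`.

*Proof.* Let $F$ be the distribution function of the noise, and let $\psi=F^{-1}\circ\sigma$. Submit $\psi\circ t$ and return $1$ if the answer is positive. By symmetry of the noise, this has probability $F(\psi(t(x)))=\sigma(t(x))$.

At a point where $\psi$ takes the value $z$, its derivative is
$$F(z)(1-F(z))/F'(z)\le F(-|z|)/F'(z).$$
The right side equals $1$ for Laplace noise. For Gaussian noise it equals $\int_0^\infty e^{-|z|u-u^2/2}\,du\le\sqrt2$. So the call may declare sensitivity $\eta$ or $\sqrt2\eta$, respectively. ∎

The bit-by-bit method is the following consequence.

**Proposition 2.** An $\varepsilon$-private mechanism with $m$ outputs is simulated exactly by a Gaussian program of grade $4\varepsilon^2\lceil\log_2m\rceil$, and by a Laplace program of grade $2\varepsilon\lceil\log_2m\rceil$.

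*Proof.* Name the possible outputs by bit strings and sample the bits in order. The next bit is either forced or has log-odds $\log M_x(B_1)-\log M_x(B_0)$ for two nonempty sets of outputs. This function of $x$ is $2\varepsilon$-Lipschitz, so Lemma 1 applies. ∎

### 4.2 Searching Among Random Candidates

Put $L_k=2^k$ and $K=\lceil\log_2\log_2(16m)\rceil$, so that $2^{L_K}\ge16m$. The set of *addresses* is
$$I=\{0,1\}^{L_1}\times\dots\times\{0,1\}^{L_K},\qquad N=|I|=2^{2L_K-2}.$$
For each $k$, fix a code $E_k:\{0,1\}^{L_k}\to\{0,1\}^{8L_k}$ whose codewords are at pairwise distance more than $2L_k$. A greedy choice gives such a code, because by Hoeffding's inequality a ball of radius $2L_k$ contains at most an $e^{-L_k}$ fraction of all words.

The program `search` works as follows.

1. For every $i\in I$, draw independently $y_i\sim\nu$ and $h_i$ uniform in $(0,1)$. Form the $\varepsilon$-Lipschitz query
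$$s_i(x)=\max\Big\{0,\ \log\frac{p_x(y_i)}{m\,h_i}\Big\}.$$
2. For $k=1,\dots,K$, given $v_1,\dots,v_{k-1}$, determine $v_k$ as follows. For $l=1,\dots,8L_k$ and $b\in\{0,1\}$, let $S_{l,b}$ be the set of addresses $i$ that begin with $v_1,\dots,v_{k-1}$ and have $E_k(i_k)_l=b$. For each $l$, call
$$\mathtt{coin}\Big(\frac{2^{10}\varepsilon}{L_k},\ \ \frac{2^9}{L_k}\Big(\max_{i\in S_{l,1}}s_i-\max_{i\in S_{l,0}}s_i\Big)\Big),$$
where an empty maximum is $0$. Let $v_k$ be the word whose codeword is nearest to the $8L_k$ outcomes, breaking ties lexicographically.
3. Return $y_v$, where $v=(v_1,\dots,v_K)$.

The declared sensitivities are valid, since a maximum of $\varepsilon$-Lipschitz functions is $\varepsilon$-Lipschitz. They are also fixed in advance. By the `let` rule, `search` has grade

$$\sum_{k=1}^K8L_k\Big(\frac{2^{10}\varepsilon}{L_k}\Big)^2\le2^{23}\varepsilon^2\ \text{ with Gaussian noise},\qquad 2^{13}K\varepsilon\ \text{ with Laplace noise}.$$

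It uses at most $(16m)^4$ candidates and $O(\log m)$ coins.

Fix $x$. Since $p_x\le m$, for every $t\ge0$ and every measurable $B$ we have

$$\Pr[\,y_i\in B,\ s_i(x)>t\,]=\int_B\frac{p_x(y)}{m}\,e^{-t}\,d\nu(y)=\frac{e^{-t}}{m}\,M_x(B).\tag{1}$$

**Lemma 2.** For every $x$, the address found by `search` satisfies $s_v(x)>0$ with probability at least $9/10$.

The proof is in Appendix A. The next lemma turns this approximate success into an exact identity.

**Lemma 3.** There is a number $\lambda\in[4/5,1)$, depending only on $m$, such that for every $x$ the result of `search` has law $\lambda M_x+(1-\lambda)\nu$.

*Proof.* Fix $x$. The pairs $(y_i,s_i(x))$ are independent, and (1) gives three facts.

- The law of $s_i(x)$ depends only on $m$.
- Given any positive value of $s_i(x)$, the candidate $y_i$ has law $M_x$.
- Given $s_i(x)=0$, it has law $(m\nu-M_x)/(m-1)$.

The biases of all the coins are determined by the score vector $(s_i(x))_{i\in I}$ and by earlier outcomes. Hence $v$ is conditionally independent of $(y_i)_{i\in I}$ given the score vector. For the same reason, $\gamma=\Pr[s_v(x)>0]$ depends only on $m$. Therefore $y_v$ has law
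$$\gamma M_x+(1-\gamma)\frac{m\nu-M_x}{m-1}=\lambda M_x+(1-\lambda)\nu,\qquad\text{where }\ 1-\lambda=\frac{m(1-\gamma)}{m-1}.$$
Lemma 2 and $m\ge2$ give $1-\lambda\le1/5$. Finally $\lambda<1$, because all scores vanish with positive probability. ∎

### 4.3 Exact Simulation

Let $t_y$ be the $\varepsilon$-Lipschitz query $x\mapsto\log p_x(y)+\log\frac{\lambda}{1-\lambda}$. Fix any $y_0\in Y$, and define the following programs.

```
let attempt () =
  let y = search () in
  let b = coin(ε, t_y) in
  if b = 1 then return (Some y) else return None

let rec exact () =
  let r = attempt () in
  case r of Some y -> return y | None -> exact ()

let rec retry j =
  if j = 0 then return y0 else
  let r = attempt () in
  case r of Some y -> return y | None -> retry (j - 1)
```

**Theorem 1 (completeness).** Let $M$ be $\varepsilon$-private of width $m$. Put $g=2^{24}\varepsilon^2$ for Gaussian noise, and $g=2^{14}\varepsilon\lceil\log_2\log_2(16m)\rceil$ for Laplace noise.

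1. `attempt ()` has grade $g$. On every $x$, it succeeds with probability $\lambda\ge4/5$, and conditionally on success its result has law $M_x$.
2. `exact ()` simulates $M$ with error $0$. For every $x$ and every $j\in\mathbb N$, its cost exceeds $jg$ with probability at most $5^{-j}$. Its expected cost is at most $5g/4$, and its $(1/g)$-averaged cost is at most $2g$.
3. `retry` has type $(j:\mathtt{nat})\to T_{jg}Y$, and `retry j` simulates $M$ with error $5^{-j}$.

*Proof.* (1) The grade is that of `search` plus that of one coin, which is at most $g$. By Lemma 3, the result of `search` has $\nu$-density $\lambda p_x(y)+1-\lambda$. The coin accepts $y$ with probability
$$\sigma(t_y(x))=\frac{\lambda p_x(y)}{\lambda p_x(y)+1-\lambda}.$$
The product of the two is $\lambda p_x(y)$.

(2) The attempts are independent, so the result has law $M_x$. The number $G$ of attempts is geometric with parameter $\lambda$, and the cost is at most $gG$. We have $\Pr[G>j]\le5^{-j}$ and $\mathbb E[G]\le5/4$, and
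$$\mathbb E[e^G]\le\frac{(4/5)\,e}{1-e/5}<e^2.\tag{2}$$

(3) For $j\ge1$, both branches of the `case` can be given grade $(j-1)g$. This does not mention `r`, so the `let` rule gives $jg$. The program agrees with `exact` unless the first $j$ attempts all fail. ∎

The Gaussian bounds do not involve $m$. They therefore hold for every $\varepsilon$-private mechanism, including those with continuous outputs.

## 5 Lower Bounds

### 5.1 A Distribution on Datasets

Let $m\ge2^{16}$ and $\ell=\log m$. For a real number $w\ge\ell$, put $n=\lceil w\ell\rceil$. Let $X$ be the set of $n\times m$ binary matrices, where the distance is the number of differing rows. The column sums $c_1,\dots,c_m$ are $1$-Lipschitz, and we use them as selection scores.

We define a distribution $\pi$ on $X$. Draw independent standard exponential variables $\xi_1,\dots,\xi_m$, and set
$$\theta_i=\frac14+\frac wn\min\{\xi_i,\ell/2\}\ \in[1/4,\,3/4].$$
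Then draw the entries independently, with mean $\theta_i$ in column $i$. For a query $f$, write $\bar f=\mathbb E_\pi f$.

**Lemma 4 (concentration).** If $f:X\to\mathbb R^r$ is $1$-Lipschitz into $\ell_2$, then $\mathbb E_\pi\|f-\bar f\|_2^2\le37w^2$. If $r=1$, then also $\log\mathbb E_\pi\,e^{(f-\bar f)/(6w)}\le1$.

Let $G_i=\{x:c_i(x)\ge n/4+w\ell/4\}$. Run a program on $x\sim\pi$, and say that it *succeeds* if it returns an index $i$ with $x\in G_i$.

**Lemma 5.** We have $\pi(G_i)\le m^{-1/16}\le1/2$ for every $i$. If, on every dataset, a program returns an index of selection error at most $w\ell/8$ with probability at least $1-\beta$, then it succeeds with probability at least $1-\beta-1/m$.

Both lemmas are proved in Appendix B.

### 5.2 What a Program of Small Cost Can Learn

We use the standard inequality
$$\mathrm{KL}(\mu\,\|\,\mu')\ge\mu(B)\log\frac1{\mu'(B)}-\log2,\tag{3}$$
valid for every event $B$. Runs that stop making calls are padded with dummy steps.

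**Proposition 3.** A Gaussian program of relational cost at most $\rho$ fails with probability at least $\frac14e^{-74w^2\rho}$.

*Proof.* Let $\mathbb Q$ be the law of the answers when each query $f$ is answered by $\bar f$ plus Gaussian noise. This law does not involve the dataset.

On the first $T$ steps, $\mathbb Q$ and all the $\mathbb P_x$ have the same null sets. So, $\mathbb Q$-almost surely, the concatenated query $(f_1,\dots,f_T)$ is $\sqrt{2\rho}$-Lipschitz into $\ell_2$. The chain rule and Lemma 4 give
$$\mathbb E_{x\sim\pi}\,\mathrm{KL}(\mathbb Q^{\le T}\|\mathbb P_x^{\le T})=\mathbb E_{\mathbb Q}\,\mathbb E_{x\sim\pi}\,\frac12\sum_{t\le T}\|f_t(x)-\bar f_t\|_2^2\le37w^2\rho .$$
Letting $T\to\infty$, the divergence of $\pi\otimes\mathbb Q$ from the true joint law of the dataset and the answers is at most $37w^2\rho$.

Under $\pi\otimes\mathbb Q$ the result is independent of $x$, so failure has probability at least $1/2$ by Lemma 5. Apply (3) to the failure event. ∎

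**Proposition 4.** A Laplace program of expected cost at most $b$ succeeds with probability at most $\frac14+128\,e^{56wb}/\log m$.

*Proof.* Let $\pi_t$ be the posterior law of $x$ after $t$ steps, and put $J_t=1+\mathrm{KL}(\pi_t\|\pi)$. Condition on the first $t$ answers. The expected value of $J_{t+1}-J_t$ is then the mutual information between $x$ and the next answer. This is $0$ for `Unif` and for a constant query.

Suppose the next call is $\mathtt{Lap}(\eta,f)$ with $\eta>0$. The divergence between standard Laplace distributions shifted by $u$ is $h(u)=|u|+e^{-|u|}-1$. The function $h$ is $1$-Lipschitz and satisfies $h(u)\le u^2/2$. Comparing with the answer $\bar f+Z$ shows that the mutual information is at most $\mathbb E_{\pi_t}H$, where
$$H(x)=\sum_k h\big(f_k(x)-\bar f_k\big).$$
The function $H$ is $\eta$-Lipschitz. Since $\mathrm{Lip}_2(f)\le\mathrm{Lip}_1(f)$, Lemma 4 gives $\bar H\le19w^2\eta^2$. The Donsker–Varadhan inequality and Lemma 4 give
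$$\mathbb E_{\pi_t}\frac{H-\bar H}{6w\eta}\le\mathrm{KL}(\pi_t\|\pi)+\log\mathbb E_\pi e^{(H-\bar H)/(6w\eta)}\le J_t .$$
As $J_t\ge1$, the conditional expectation of $J_{t+1}$ is at most
$$J_t\,(1+6w\eta+19w^2\eta^2)\le J_t\,e^{7w\eta}.$$

Thus $J_te^{-7wC_t}$ is a nonnegative supermartingale starting at $1$, where $C_t$ is the cost of the first $t$ steps. By Ville's inequality, it stays below $8$ with probability at least $7/8$. By Markov's inequality, the total cost is at most $8b$ with probability at least $7/8$. So, outside an event of probability $1/4$, we have $J_t\le8e^{56wb}$ for all $t$.

If the program returns $i$ at time $t$, its conditional probability of success is $\pi_t(G_i)$. By (3) and Lemma 5, this is at most $16J_t/\log m$. The claim follows. ∎

### 5.3 Optimality

**Theorem 2 (optimality).** Let $m\ge2^{16}$ and $0<\varepsilon\le32/\log m$. Take $X$ as above with $w=32/\varepsilon$, and let $M$ be the exponential mechanism $M^\varepsilon$ on the column sums.

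1. If a Gaussian program of relational cost at most $\rho$ simulates $M$ with error $\beta$, then
$$\rho\ \ge\ 2^{-17}\varepsilon^2\log\frac1{4\beta+8/m}.$$
2. If a Laplace program of expected cost at most $b$ simulates $M$ with error $1/4$, then
$$b\ \ge\ 2^{-11}\varepsilon\,(\log\log m-7).$$

*Proof.* By Example 1, the selection error of $M$ exceeds $w\ell/8$ with probability at most $me^{-2\ell}=1/m$. By Lemma 5, a simulation with error $\beta$ therefore fails with probability at most $\beta+2/m$.

For (1), Proposition 3 gives $74w^2\rho\ge\log\frac1{4\beta+8/m}$, and $74w^2\le2^{17}/\varepsilon^2$.

For (2), the program succeeds with probability at least $1/2$. Proposition 4 gives $e^{56wb}\ge(\log m)/512$, and $56w\le2^{11}/\varepsilon$. ∎

Rescaling the metric gives the same bounds for every $\varepsilon>0$. Together with Theorem 1 and Proposition 2, this proves all the entries of Fig. 1.

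The case $\beta=0$ separates the two ways of treating `let`. For some mechanisms, every exact Gaussian simulation has relational cost $\Omega(\varepsilon^2\log m)$. No dependence of the charges on values or on datasets helps, as long as their sum must be bounded on every run. Averaging over results brings the cost down to $O(\varepsilon^2)$.

## 6 Instances

### 6.1 Private Selection

For selection, a later attempt may use a less accurate mechanism. This restores a constant sure grade.

**Corollary 1.** Consider selection among $m$ candidates with $1$-Lipschitz scores, for large $m$.

1. For every $\rho>0$, a Gaussian program of grade $\rho$ has expected selection error $O(\log m/\sqrt\rho)$.
2. For every $b>0$, a Laplace program of grade $b$ has expected selection error $O(\log m\log\log m/b)$. This is optimal in the worst case when $b\le1/(56\log m)$.
3. Let $1/m\le\beta\le1/24$ and $\rho\le1/(11\log m)^2$. The least worst-case error that Gaussian programs of sure cost $\rho$ can guarantee with probability $1-\beta$ is $\Theta\big(\log m\,\sqrt{\log(1/\beta)/\rho}\big)$.

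*Proof.* Let $J=\lceil\log_2\lceil\log_2m\rceil\rceil$. For $j=0,\dots,J-1$, run `attempt` for $M^{\varepsilon/2^j}$, and return the first success. If all attempts fail, simulate $M^{\varepsilon/2^J}$ by Proposition 2.

The grades of the attempts decrease geometrically. So the total grade is $O(\varepsilon^2)$ with Gaussian noise and $O(\varepsilon\log\log m)$ with Laplace noise. Stage $j$ is reached with probability at most $5^{-j}$, and a result returned there has law $M^{\varepsilon/2^j}_x$. The expected selection error is therefore at most
$$\sum_{j\ge0}5^{-j}\,\frac{2^{j+1}\log m}{\varepsilon}<\frac{4\log m}{\varepsilon}.$$
Choosing $\varepsilon$ gives the upper bounds in (1) and (2).

For the lower bound in (2), take $w=(\log\log m-8)/(56b)$, which is at least $\log m$ for large $m$. By Proposition 4, the success probability is below $1/2$. By Lemma 5, on some dataset the error exceeds $w\ell/8$ with probability at least $1/4$.

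For the upper bound in (3), run `retry` for $M^\varepsilon$ with $5^{-j}\le\beta/2$ and $j=O(\log(1/\beta))$. Take $\varepsilon$ of order $\sqrt{\rho/j}$ and apply Example 1.

For the lower bound in (3), take $w=\sqrt{\log(1/(12\beta))/(74\rho)}$, which is at least $\log m$. Proposition 3 gives failure probability at least $3\beta$, which exceeds $\beta+1/m$. By Lemma 5, error $w\ell/8$ cannot be guaranteed with probability $1-\beta$. ∎

Part (1) matches the exponential mechanism up to a constant and answers the question of [25]. The noise levels are fixed in advance. They can all be made equal by repeating queries and averaging, at a constant loss. Part (3) shows that the exponent $3/2$ cannot be improved when the failure probability must be as small as $1/m$.

### 6.2 Eliminating Trusted Primitives

Extend Gaussian programs by a generic effect that takes the probability table of any $\varepsilon$-private mechanism with finitely many outputs, and samples from it. Give this effect the standard grade $\varepsilon^2/2$ [7]. It covers the exponential mechanism, report-noisy-max, and the sparse vector technique on a given list of queries [9].

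**Corollary 2.** Let $P$ be a program of the extended language, possibly higher-order and recursive. Suppose it has sure cost at most $\rho$, and every call to the new effect has $\varepsilon\le\varepsilon_0$. Replace each such call by `exact`. The resulting Gaussian program has the same output distribution as $P$ on every dataset. With probability at least $1-\beta$, its cost is at most
$$2^{24}\big(4\rho+\varepsilon_0^2\log(1/\beta)\big).$$

*Proof.* Each replacement terminates almost surely and has the correct conditional law, so the output distribution is unchanged.

Let the $k$-th replaced call have parameter $\varepsilon_k$ and use $G_k$ attempts. By (2) and Jensen's inequality, conditionally on the past, $\mathbb E[e^{uG_k}]\le e^{2u}$ for $u\in[0,1]$. Hence the products of the factors $\exp\big((\varepsilon_k/\varepsilon_0)^2(G_k-2)\big)$ form a supermartingale. By Ville's inequality, with probability at least $1-\beta$,
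$$\sum_k\varepsilon_k^2G_k\le2\sum_k\varepsilon_k^2+\varepsilon_0^2\log(1/\beta).$$
The replaced calls cost at most $2^{24}\sum_k\varepsilon_k^2G_k$. The original Gaussian calls and the charges $\varepsilon_k^2/2$ together total at most $\rho$. The bound follows. ∎

So a program that makes many small private calls, in the sense that $\rho\ge\varepsilon_0^2\log(1/\beta)$, loses only a constant factor when all of them are replaced.

## 7 Conclusions and Future Work

Gaussian noise addition and sequencing express every purely private mechanism exactly, at a constant factor in averaged cost. Grades that bound every run lose a further logarithmic factor, and Laplace noise loses a doubly logarithmic one. Both losses are tight.

Two questions remain. We established the averaged bounds semantically, and it would be useful to derive them in an implemented type system. We also do not know whether vector Gaussian queries can simulate every mechanism with *concentrated* privacy at a constant loss. Our proof needs Lipschitz log-densities, which such mechanisms can lack.

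## Appendix A. Proof of Lemma 2

Fix $x$ and write $s_i$ for $s_i(x)$. By (1), the scores are independent, with $\Pr[s_i>t]=e^{-t}/m$ for $t\ge0$. Positive scores are almost surely distinct. Let $i^*$ be an address of maximal score, and put $\Delta_k=L_k/64$.

*The best score is large.* We have $Ne^{-\Delta_K}\ge2^{2L_K-2}\,2^{-L_K}\ge4m$. Hence
$$\Pr[s_{i^*}\le\Delta_K]=(1-e^{-\Delta_K}/m)^N\le e^{-4}<0.02 .$$

*The margins grow.* Fix $k$ and addresses $i\ne j$. Condition on all scores other than $s_j$, and suppose the largest of them is $s_i=t>\Delta_K$. Since $t-\Delta_k\ge0$,
$$\Pr[t-\Delta_k<s_j\le t]=(e^{\Delta_k}-1)\Pr[s_j>t].$$
On the event $s_j>t$, the address $j$ has the strictly largest score and $i$ has the strictly second largest. By symmetry, that ranking has unconditional probability at most $1/(N(N-1))$. Therefore
$$\Pr[\,i^*=i,\ s_i>\Delta_K,\ s_j>s_i-\Delta_k\,]\le\frac{e^{\Delta_k}-1}{N(N-1)}.$$

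A fraction $4\cdot2^{-L_k}$ of all addresses has a given prefix of $k-1$ blocks. So at most $4\cdot2^{-L_k}N(N-1)$ ordered pairs of distinct addresses share their first $k-1$ blocks.

Say that *margin $k$ holds* if every $j\ne i^*$ that shares its first $k-1$ blocks with $i^*$ has $s_j\le s_{i^*}-\Delta_k$. Put $a=e^{1/64}/2$, so that $a^2<0.26$. Using $e^\Delta-1\le\Delta e^\Delta$, the probability that $s_{i^*}>\Delta_K$ and some margin fails is at most
$$\sum_k4\cdot2^{-L_k}(e^{\Delta_k}-1)\le\frac1{16}\sum_kL_k\,a^{L_k}\le\frac1{16}\cdot\frac{2a^2}{(1-a^2)^2}<\frac1{16}.$$
The middle step extends the sum to all positive even integers.

*Decoding is correct.* Suppose that $s_{i^*}>\Delta_K$, that all margins hold, and that the first $k-1$ blocks of $i^*$ have been found. Each coin of phase $k$ then has log-odds of absolute value at least $2^9\Delta_k/L_k=8$. Its sign agrees with the corresponding bit of $E_k(i^*_k)$. This is also true when one of the two sets is empty, because $s_{i^*}>\Delta_k$.

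So the coins err independently, each with probability at most $e^{-8}$. Decoding is correct unless more than $L_k$ of the $8L_k$ coins err. This has probability at most
$$2^{8L_k}e^{-8L_k}=(2/e)^{8L_k}.$$
The sum of these bounds over $k$ is less than $0.01$.

Altogether, $v=i^*$ and $s_v>0$ with probability at least $1-0.02-1/16-0.01>9/10$. ∎

## Appendix B. Proofs for Section 5.1

Note that $w\ell\le n\le2w\ell\le2w^2$ and $w\ge8$.

**Proof of Lemma 4.** We use two standard facts.

- *Bounded differences* [5]. Suppose changing one of $n$ independent arguments moves $f$ by at most $1$ in $\ell_2$. Then $\mathbb E\|f-\mathbb Ef\|_2^2\le n/2$. In the scalar case, $\log\mathbb E\,e^{\gamma(f-\mathbb Ef)}\le\gamma^2n/8$.
- *Poincaré inequality* [4]. A Lipschitz function $\Phi$ of independent standard exponential variables satisfies $\mathrm{Var}\,\Phi\le4\,\mathbb E\|\nabla\Phi\|_2^2$.

Let $F(\theta)=\mathbb E[f\mid\theta]$. We first bound its derivative. Fix $\theta$. For a row index $u$, let $g_u(z)=\mathbb E[f\mid\theta,\,x_u=z]-F(\theta)$, so that $\|g_u(z)\|_2\le1$. The functions
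$$\chi_i(z)=\frac{z_i-\theta_i}{\sqrt{\theta_i(1-\theta_i)}}$$
are orthonormal under the law of one row. Differentiating the product distribution gives
$$\frac{\partial F}{\partial\theta_i}=\sum_{u=1}^n\frac{\mathbb E[g_u\chi_i]}{\sqrt{\theta_i(1-\theta_i)}}.$$
By Bessel's inequality, $\sum_i\|\mathbb E[g_u\chi_i]\|_2^2\le1$. Also $\theta_i(1-\theta_i)\ge3/16>1/9$. So the Jacobian of $F$ has Frobenius norm at most $3n$ with respect to $\theta$, and at most $3w$ almost everywhere with respect to $\xi$.

The Poincaré inequality, applied to each coordinate of $F$, gives $\mathbb E\|F-\bar f\|_2^2\le36w^2$. Bounded differences gives $\mathbb E\|f-F\|_2^2\le n/2\le w^2$. The law of total variance proves the first claim.

Now let $r=1$. The function $\Phi=(F-\bar f)/(3w)$ of $\xi$ is bounded, has mean zero, and has gradient of norm at most $1$. Put $\varphi(\gamma)=\mathbb E\,e^{\gamma\Phi}$. The Poincaré inequality for $e^{\gamma\Phi/2}$ gives
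$$\varphi(\gamma)\le\frac{\varphi(\gamma/2)^2}{1-\gamma^2}\qquad(0<\gamma<1).$$
Iterate this from $\gamma=1/2$. Since $2^k\log\varphi(2^{-k-1})\to0$ and $-\log(1-u)\le4u/3$ for $0\le u\le1/4$, we obtain
$$\log\varphi(1/2)\le\frac43\sum_{k\ge0}2^k4^{-k-1}=\frac23.$$
Conditionally on $\theta$, bounded differences gives
$$\log\mathbb E\,e^{(f-F)/(6w)}\le\frac{n}{288w^2}\le\frac1{144}.$$
The two bounds add up to less than $1$. ∎

**Proof of Lemma 5.** Given $\theta$, Hoeffding's inequality bounds each of the two events $\pm(c_i-n\theta_i)\ge w\ell/8$ in probability by
$$\exp\big(-2(w\ell/8)^2/n\big)\le e^{-w\ell/64}\le e^{-\ell/8}.$$
Membership in $G_i$ requires $\xi_i>\ell/8$ or an upward deviation of this size. Hence $\pi(G_i)\le2m^{-1/8}\le m^{-1/16}\le1/2$, as $m\ge2^{16}$.

With probability at least $e^{-\ell/2}(1-e^{-\ell/8})\ge1/(2\sqrt m)$, column $i$ has $\xi_i\ge\ell/2$ and no such downward deviation. In that case $c_i\ge n/4+3w\ell/8$. The columns are independent, so some column reaches this value except with probability $e^{-\sqrt m/2}\le1/m$. When one does, every index $i$ of selection error at most $w\ell/8$ satisfies $x\in G_i$. ∎

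## Appendix C. Proof of Proposition 1

Consider the first $T$ steps under $\mathbb P_x$. For each Gaussian call, let $\delta_t=f_t(x)-f_t(x')$ and let $Z_t$ be the noise. The log-likelihood ratio of $x$ to $x'$ is $W+V$, where
$$W=\sum_t\langle\delta_t,Z_t\rangle,\qquad V=\frac12\sum_t\|\delta_t\|_2^2\le\mathrm{cost}.$$
Put $u=\alpha-1$. Integrating out one step at a time gives $\mathbb E_x\,e^{2uW-4u^2V}=1$. By the Cauchy–Schwarz inequality,
$$\mathbb E_x\,e^{u(W+V)}\le\big(\mathbb E_x\,e^{(4u^2+2u)\,\mathrm{cost}}\big)^{1/2}.$$
We have $4u^2+2u\le4\alpha^2\le\kappa$, so Jensen's inequality bounds the right side by $e^{(2u^2+u)g}$. The Rényi divergence of order $\alpha$ on the first $T$ steps is therefore at most $(2u+1)g\le2\alpha g$.

Rényi divergence is continuous along increasing sequences of σ-algebras and does not increase under post-processing [10]. The same bound therefore holds for the result of the program. ∎
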